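# Gorenstein symmetry fails for finitely generated simple noetherian domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every field, and for every $n\ge 1$, we construct a simple noetherian domain whose self-injective dimension is $n$ on the left and infinite on the right. Over every countable field of positive characteristic, the domain can be chosen to be generated as a ring by four elements.

## 1. Introduction

"Noetherian" means left and right noetherian. We write $\operatorname{l.id}R$ and $\operatorname{r.id}R$ for the injective dimensions of ${}_RR$ and $R_R$.

**Previous results.** Zaks [Z] proved that these two dimensions agree for a noetherian ring when both are finite. Shaul [Sh] recently showed that one can be finite and the other infinite. Over any field of characteristic different from $2$, he constructed a noetherian algebra with $\operatorname{l.id}=1$ and $\operatorname{r.id}=\infty$. His algebra has a dualizing complex. It also satisfies the Auslander condition, which answers a question of Huang. It has the form $R[x;\sigma]/(x^2)$, so it is not semiprime, and it is not finitely generated. I know of no other construction of a noetherian example.

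Chen and Ding [CD] exhibit a related asymmetry for a non-noetherian ring. In the positive direction, Shen [Sn] proves symmetry under the Auslander condition for algebras that are module-finite over a commutative noetherian ring.

**New results.** The failure of symmetry requires neither nilpotent elements nor proper nonzero ideals, and it occurs in every characteristic.

**Theorem A.** *Let $k$ be any field and let $n\ge1$. There is a $k$-algebra $B$ which is a simple noetherian domain and satisfies*
$$\operatorname{l.id}B=n,\qquad \operatorname{r.id}B=\infty .$$
*For $n=1$, it satisfies the Auslander condition.*

It also occurs for finitely generated rings.

**Theorem B.** *If $k$ is countable of characteristic $p>0$, then $B$ can be chosen to be generated as a ring by four elements.*

The value $n=0$ cannot occur, since a noetherian ring that is self-injective on one side is quasi-Frobenius. Both theorems rest on the following realization result. Its terminology is explained in §2.

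**Theorem C.** *Let $\Lambda$ be a locally bounded algebra over an infinite field $F$. There is an $F$-algebra $A$ which is a noetherian domain of Krull dimension one and satisfies*
$$\operatorname{l.id}A=1+\operatorname{l.id}\Lambda,\qquad \operatorname{r.id}A=1+\operatorname{r.id}\Lambda .$$

We do not obtain finite generation in characteristic zero, and we do not claim that our rings have dualizing complexes. The Gorenstein symmetry conjecture for Artin algebras, of which a proof is claimed in [Li], is not addressed here.

**Method and credit.** We embed a free skew field densely in a ring of adeles built from $\Lambda$, and take its integral elements. This is a noncommutative analogue of the constructions of domains with bad or prescribed completions by Ferrand–Raynaud [FR] and Lech [Le]. The asymmetry comes from the infinite ray with radical square zero, which is also the algebra used in [CD]. Passing to a simple ring by a skew Laurent extension is a standard device; compare [SW]. The proof of Theorem B adapts two ideas: the sparse encoding of Neumann–Neumann [NN], and the use of derivations in characteristic $p$ by Resco–Small [RS]. No result of [Sh] is used.

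## 2. Dense division subrings

In this paper a *locally bounded algebra* over a field $F$ is a nonzero associative algebra $\Lambda$, usually without identity, with nonzero orthogonal idempotents $e_i$ $(i\in\Omega)$ such that:

- $\Lambda=\bigoplus_{i,j}e_i\Lambda e_j$;
- every $e_i\Lambda$ and every $\Lambda e_i$ is finite-dimensional;
- $\Lambda=\bigoplus_iFe_i\oplus J$ for a nilpotent ideal $J$.

Left modules are required to satisfy $M=\bigoplus e_iM$, and similarly on the right. A finite-dimensional left module has a minimal injective resolution by finite sums of the $F$-duals $(e_i\Lambda)^*$. Put
$$\operatorname{l.id}\Lambda=\sup_i\operatorname{id}(\Lambda e_i),\qquad \operatorname{r.id}\Lambda=\sup_i\operatorname{id}(e_i\Lambda).$$

Fix a basis $\mathcal B$ of $\Lambda$ consisting of the $e_i$ and bases of the spaces $e_iJe_j$. For an $F$-algebra $C$, let $\widehat\Lambda(C)$ be the set of all formal sums $a=\sum_{\lambda\in\mathcal B}\lambda\otimes a_\lambda$ with $a_\lambda\in C$. Each coordinate of a product involves only finitely many coordinates of the factors, so $\widehat\Lambda(C)$ is a unital ring. It contains $C$ via $c\mapsto\sum e_i\otimes c$. The maps $a\mapsto a_{e_i}$ are ring homomorphisms, and the intersection of their kernels is nilpotent.

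Call an $F$-algebra $O$ a *discrete valuation algebra* if it is a domain with a central nonunit $t\neq0$ such that every nonzero element is a unit times a power of $t$. Then $O$ is a principal left and right ideal domain, and $E=O[t^{-1}]$ and $\Delta=O/tO$ are division rings. Put
$$\mathcal R=\widehat\Lambda(O),\qquad \mathbb A=\{a\in\widehat\Lambda(E): a_\lambda\in O\text{ for all but finitely many }\lambda\}.$$
Topologize the ring $\mathbb A$ by taking as basic neighbourhoods of zero the sets
$$\mathcal U(I,N)=\{a\in\mathcal R: a_\lambda\in t^NO\text{ for }\lambda\in I\},\qquad I\subseteq\mathcal B\text{ finite},\ N\ge0 .$$
Multiplication by a fixed element, on either side, is continuous. Indeed, such an element has only finitely many coordinates outside $O$, and each basis element has nonzero product with only finitely many others.

A subring $Q\subseteq\mathbb A$ is dense exactly when it has the following property.

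> **(D)** For every $(I,N)$ and every $a\in E^I$, there is $q\in Q$ with $q_\lambda-a_\lambda\in t^NO$ for $\lambda\in I$ and $q_\lambda\in O$ for $\lambda\notin I$.

Call an $\mathcal R$-module *discrete* if each element has open annihilator. Such a module $M$ equals $\bigoplus e_iM$, and each of its elements is killed by a power of $t$.

**Proposition 2.1.** *Let $Q\subseteq\mathbb A$ be a dense $F$-subalgebra which is a division ring, and put $A=Q\cap\mathcal R$.*

1. *$A$ is a noetherian domain of Krull dimension one with quotient division ring $Q$. For $0\ne c\in A$, the modules $A/Ac$ and $A/cA$ have finite length.*
2. *On either side, restriction identifies the category of discrete $\mathcal R$-modules with the category of torsion $A$-modules.*
3. *The ideals $P_i=\{a\in A:a_{e_i}\in tO\}$ are distinct, and the simple $A$-modules on either side are the $A/P_i\cong\Delta$.*
4. *$\operatorname{l.id}A=1+\operatorname{l.id}\Lambda$ and $\operatorname{r.id}A=1+\operatorname{r.id}\Lambda$.*

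*Proof.* The hypotheses are left-right symmetric, so we treat left modules.

Since $\mathcal R$ is open, $A$ is dense in $\mathcal R$. So on any finite set of elements of discrete modules, a given element of $\mathcal R$ acts as some element of $A$ does. Hence $A$-submodules of discrete modules are $\mathcal R$-submodules, and $A$-linear maps between discrete modules are $\mathcal R$-linear. The nonempty open set $\mathcal U(I,N)\setminus\{0\}$ meets $A$, so discrete modules are $A$-torsion.

Let $0\ne c\in A$. Then $\mathcal Rc=\{a:ac^{-1}\in\mathcal R\}$ is open, so $A+\mathcal Rc=\mathcal R$. Also $A\cap\mathcal Rc=Ac$, because $c^{-1}\in Q$. Thus
$$A/Ac\cong\mathcal R/\mathcal Rc .$$
This module is discrete. It has finite length over $O$, hence over $\mathcal R$, and hence over $A$. Therefore $A$ is noetherian. Every torsion module is a quotient of a direct sum of modules $A/Ac$, which completes the proof of (2).

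Density also gives
$$Q/A\cong\mathbb A/\mathcal R=\bigoplus_i\Lambda e_i\otimes_F(E/O). \tag{2.1}$$
This is a nonzero torsion module, so $Q$ is the quotient ring of $A$ and $A\neq Q$. This proves (1).

All simple $A$-modules are torsion. A simple discrete module is killed by $t$ and by every nilpotent ideal, and is therefore concentrated at one vertex. Together with density, this gives (3).

For (4), first note that an injective object $H$ of the category of torsion modules is an injective $A$-module. Indeed, a map $f:L\to H$ from a nonzero left ideal has nonzero kernel. So $A/\ker f$ is torsion, and the induced map on $L/\ker f$ extends to it. Baer's criterion applies.

The $O$-module $E/O$ is divisible, hence injective. The discrete module
$$(e_j\Lambda)^*\otimes_F(E/O)\cong\operatorname{Hom}_O(e_j\mathcal R,E/O)$$
represents the exact functor $M\mapsto\operatorname{Hom}_O(e_jM,E/O)$. It is therefore injective over $A$.

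Let $H^\bullet$ be the minimal injective resolution of $\Lambda e_i$. Then $H^\bullet\otimes(E/O)$ is an injective resolution of $\Lambda e_i\otimes(E/O)$ over $A$. The differentials of $H^\bullet$ kill socles, so
$$\operatorname{Ext}^r_A\bigl(A/P_j,\ \Lambda e_i\otimes(E/O)\bigr)\cong e_j\operatorname{soc}(H^r)\otimes_F(t^{-1}O/O).$$
Hence $\operatorname{id}_A(\Lambda e_i\otimes(E/O))=\operatorname{id}_\Lambda(\Lambda e_i)$. Since $A$ is noetherian, (2.1) gives $\operatorname{id}_A(Q/A)=\operatorname{l.id}\Lambda$. Finally, $Q$ is injective over $A$ and $A$ is not. This proves (4). ∎

## 3. Construction of a dense division subring

### Free fields

An $r\times r$ matrix is *full* if it is not a product of an $r\times(r-1)$ matrix and an $(r-1)\times r$ matrix. A matrix that becomes invertible over some division ring is full. Let $T(V)$ be the tensor algebra of an $F$-vector space $V$. We use the following theorem of Cohn [C, §§4.5 and 5.4].

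> If $K$ is a division $F$-algebra, then the free product $K*_FT(V)$ is a free ideal ring. Its universal localization at the set of all full matrices is a division ring, which contains it and is generated by it as a division ring.

For $K=F$ this division ring is the *free field* $\mathbb D(V)=\mathbb D_F(V)$.

**Lemma 3.1.**

1. *An inclusion $V'\subseteq V$ induces an inclusion $\mathbb D(V')\subseteq\mathbb D(V)$, and $\mathbb D$ preserves directed unions. Semilinear automorphisms of $V$ extend to $\mathbb D(V)$.*
2. *If $C\supseteq\mathbb D(V)$ is an $F$-algebra, every linear map $V\to C$ extends uniquely to an $F$-derivation $\mathbb D(V)\to C$.*
3. *Let $V=V'\oplus V''$. Let $\theta$ be an $F$-automorphism of $K=\mathbb D(V')$, let $g\in GL(V'')$, and let $f:V''\to K$ be linear. Then $\theta$ extends to an automorphism of $\mathbb D(V)$ sending each $v\in V''$ to $g(v)+f(v)$.*
4. *If $F$ is infinite and $\mathbf t=(t_1,\dots,t_d)$ are central indeterminates, then $\mathbb D_{F(\mathbf t)}(F(\mathbf t)\otimes V)=\mathbb D_F(V)(\mathbf t)$.*

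*Proof.* (1) The algebra $T(V')$ is a retract of $T(V)$, so full matrices remain full. A directed union of division subrings is a division subring. Ring automorphisms preserve fullness.

(2) Given a linear map $\delta$, send $v$ to $v+\epsilon\delta(v)\in C[\epsilon]/(\epsilon^2)$. Full matrices become invertible, since they are invertible modulo $\epsilon$. Now use the universal property.

(3) The map $T(V)\to\mathbb D(V)$ factors through $K*_FT(V'')$, so full matrices over $T(V)$ remain full over that ring. Hence $\mathbb D(V)$ maps to Cohn's division ring for $K*_FT(V'')$. The image contains $K$ and $V''$, so this map is an isomorphism. The given data define an automorphism of $K*_FT(V'')$, and it extends to the localization.

(4) A full matrix over $T(V)$ is invertible over $\mathbb D_F(V)(\mathbf t)$, so it remains full over $F(\mathbf t)\otimes T(V)$. Thus $\mathbb D_F(V)$ embeds in the left side. Suppose that a polynomial $h$ over $\mathbb D_F(V)$ vanishes at $\mathbf t$ there. By (1), each translation $\mathbf t\mapsto\mathbf t+c$ with $c\in F^d$ gives an automorphism fixing $\mathbb D_F(V)$. So $h(\mathbf t+c)=0$ for all $c$. As $F$ is infinite, $h=0$. Therefore $\mathbb D_F(V)(\mathbf t)$ embeds in the left side, and it contains a generating set. ∎

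### The construction

Let $F$ be infinite, and let $\Lambda$ be locally bounded with basis $\mathcal B$. For a vector space $V$, put
$$W(V)=\bigoplus_{\lambda\in\mathcal B}z_\lambda(V),\qquad \Delta(V)=\mathbb D(W(V)),\qquad E(V)=\Delta(V)(t),$$
where each $z_\lambda(V)$ is a copy of $V$ and $t$ is a central indeterminate.

We adjoin a variable for each instance of (D), depending linearly on the prescribed values. Let $Y$ have basis $y_m$ $(m\in\mathbb Z)$; these extra variables will be used in §5. Define
$$V_0=Y,\qquad V_{r+1}=Y\oplus\bigoplus_{\tau=(I,N)}X_\tau\bigl(E(V_r)^I\bigr).$$
Here $\tau$ runs over all pairs with $I\subseteq\mathcal B$ finite and $N\ge0$, and $X_\tau(-)$ denotes a copy of the indicated $F$-vector space. Inductively, $V_r\subseteq V_{r+1}$. Set
$$V=\bigcup V_r,\quad W=W(V),\quad\Delta=\Delta(V),\quad E=\Delta(t),\quad O=E\cap\Delta[[t]],\quad Q=\mathbb D(V).$$
The ring $O$ consists of the fractions $fg^{-1}$ with $f,g\in\Delta[t]$ and $g(0)\ne0$. It is a discrete valuation algebra with residue ring $\Delta$. Moreover
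$$V=Y\oplus V_X,\qquad\text{where } V_X=\bigoplus_{\tau=(I,N)}X_\tau(E^I).$$

Define linear maps $w_\lambda:V\to E$ as follows. For $\tau=(I,N)$ and $\lambda\in I$, put
$$w_\lambda(X_\tau(a))=a_\lambda+t^Nz_\lambda(X_\tau(a)). \tag{3.1}$$
On $Y$, and on the summands with $\lambda\notin I$, put $w_\lambda=z_\lambda$.

**Lemma 3.2.** *There is an $F(t)$-automorphism $\Theta$ of $E$, mapping each $E(V_r)$ onto itself, such that $\Theta z_\lambda(v)=w_\lambda(v)$ for all $\lambda$ and $v$.*

*Proof.* By Lemma 3.1(4), $E(V_r)$ is the free field over $F(t)$ on $F(t)\otimes W(V_r)$. Take the identity on $E(V_0)$. Choose a complement of $V_r$ in $V_{r+1}$, one summand $X_\tau$ at a time. For $v$ in one of these summands, $w_\lambda(v)$ is a fixed power of $t$ times $z_\lambda(v)$, plus an element of $E(V_r)$ depending linearly on $v$. So Lemma 3.1(3) extends $\Theta$ from $E(V_r)$ to $E(V_{r+1})$. ∎

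**Proposition 3.3.** *The map $v\mapsto\sum_\lambda\lambda\otimes w_\lambda(v)$ extends to an embedding of $Q$ as a dense $F$-subalgebra of $\mathbb A$.*

*Proof.* For fixed $v$, we have $w_\lambda(v)=z_\lambda(v)\in\Delta$ for almost all $\lambda$. So we obtain a homomorphism $\rho:T(V)\to\mathbb A$.

Let $M$ be a full matrix over $T(V)$. Its copy $M_i$ over $T(z_{e_i}(V))$ is invertible over $\Delta$. The $e_i$-coordinate of $\rho(M)$ is $\Theta(M_i)$, which is invertible over $E$. For almost all $i$ this coordinate is $M_i$ itself, and so is invertible over $O$. Thus $\rho(M)$ is invertible modulo the nilpotent ideal $\{a\in\mathbb A:a_{e_i}=0\text{ for all }i\}$, and hence is invertible.

So $\rho$ extends to $Q$, and the extension is injective because $Q$ is a division ring. By (3.1), the element $q=X_{(I,N)}(a)$ satisfies (D). ∎

Propositions 2.1 and 3.3 prove **Theorem C**. From now on we identify $Q$ with its image and put $A=Q\cap\mathcal R$.

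## 4. Simple domains

### The choice of $\Lambda$

Let $\Sigma$ have basis $e_i,\varepsilon_i$ $(i\ge0)$, where the $e_i$ are orthogonal idempotents, $\varepsilon_i=e_{i+1}\varepsilon_ie_i$, and $\varepsilon_i\varepsilon_j=0$.

We have $\Sigma e_i\cong(e_{i+1}\Sigma)^*$, so $\operatorname{l.id}\Sigma=0$. The simple right modules $S_i$ have injective hulls
$$0\to S_i\to(\Sigma e_i)^*\to S_{i+1}\to0 .$$
Since $e_0\Sigma=S_0$, it follows that $\operatorname{r.id}\Sigma=\infty$.

Let $\Sigma_d$ be the span of $e_0,\dots,e_d,\varepsilon_0,\dots,\varepsilon_{d-1}$. Its left projectives $\Sigma_de_i$ with $i<d$ are injective. The remaining one is the simple module at $d$. Its cosyzygies are the simple modules at $d-1,\dots,0$, and only the simple module at $0$ is injective. So $\operatorname{l.id}\Sigma_d=d$.

For the rest of the paper, fix $n\ge1$ and put
$$\Lambda=\bigoplus_{m\in\mathbb Z}\Lambda^{(m)},\qquad \Lambda^{(m)}=\Sigma\oplus\Sigma_{n-1},$$
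with its evident basis $\mathcal B$. Then $\operatorname{l.id}\Lambda=n-1$ and $\operatorname{r.id}\Lambda=\infty$. The shift $m\mapsto m+1$ permutes both $\mathcal B$ and the vertices. We write it as $\lambda\mapsto\lambda^+$ and $i\mapsto i^+$.

**Proposition 4.1.** *Let $A$ be any ring obtained from this $\Lambda$ as in Proposition 2.1. Suppose that $\alpha$ is a ring automorphism of $A$ with $\alpha(P_i)=P_{i^+}$ for all $i$. Let $B=A[x^{\pm1};\alpha]$, where $xax^{-1}=\alpha(a)$. Then $B$ is a simple noetherian domain with $\operatorname{l.id}B=n$ and $\operatorname{r.id}B=\infty$. If $n=1$, it satisfies the Auslander condition.*

*Proof.* A skew Laurent extension of a noetherian domain is a noetherian domain. It is simple if the coefficient ring has no proper nonzero $\alpha$-stable ideal and no positive power of $\alpha$ is inner [MR, Theorem 1.8.5].

By Proposition 2.1, a proper nonzero ideal of $A$ lies in at least one $P_i$, and in only finitely many. So it is not $\alpha$-stable. Positive powers of $\alpha$ move the ideals $P_i$, so they are not inner. Hence $B$ is simple.

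*Lower bounds.* The ring $B$ is free over $A$ on both sides, so injective $B$-modules are injective over $A$. Also $A$ is a bimodule direct summand of $B$. Therefore
$$\operatorname{l.id}B\ge\operatorname{l.id}A=n,\qquad\operatorname{r.id}B\ge\operatorname{r.id}A=\infty .$$

*Upper bound.* Let $R$ be noetherian, $M$ a finitely generated left module, and $H$ an injective right module. Applying $H\otimes-$ to a resolution of $M$ by finitely generated free modules gives
$$\operatorname{Tor}_r^R(H,M)\cong\operatorname{Hom}_{R^{\rm op}}(\operatorname{Ext}^r_R(M,R),H).$$
So $\operatorname{l.id}R$ is the supremum of the flat dimensions $\operatorname{fd}H$ of the injective right modules.

Let $H$ be an injective right $B$-module. It is injective over $A$, so $\operatorname{fd}_AH\le n$. Its $A$-torsion submodule $G$ is a $B$-submodule, and $H/G$ is torsion-free and divisible over $A$. Thus $H/G$ is flat over $A$, which gives $\operatorname{fd}_AG\le n$. Also $H/G$ is a module over the principal ideal domain $Q[x^{\pm1};\alpha]$, which is an Ore localization of $B$. Hence $\operatorname{fd}_B(H/G)\le1$.

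By Proposition 2.1(2), we have $G=\bigoplus_mG_m$, where $G_m$ is the largest $A$-submodule whose simple subquotients all belong to vertices of $\Lambda^{(m)}$. The hypothesis on $\alpha$ gives $G_mx=G_{m-1}$. So $G\cong G_0\otimes_AB$, and $\operatorname{fd}_BG\le\operatorname{fd}_AG_0\le n$. Therefore $\operatorname{fd}_BH\le n$, as required.

*The Auslander condition.* This condition says that the $r$-th term of the minimal injective resolution of ${}_BB$ has flat dimension at most $r$, for all $r\geq 0$. If $n=1$, that resolution is $0\to B\to K\to K/B\to0$, where $K$ is the quotient division ring. Since $K$ is flat, the condition holds. ∎

### Proof of Theorem A

Apply §3 to $\Lambda$. Any automorphism $\alpha$ of $F$ extends semilinearly through the construction, by induction on $r$ and Lemma 3.1(1). The rules are
$$\alpha(y_m)=y_{m+1},\quad\alpha(t)=t,\quad\alpha(z_\lambda(v))=z_{\lambda^+}(\alpha v),\quad\alpha(X_{(I,N)}(a))=X_{(I^+,N)}(a'),$$
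where $a'_{\lambda^+}=\alpha(a_\lambda)$. This gives automorphisms of $Q$, $E$ and $O$ satisfying
$$(\alpha q)_{\lambda^+}=\alpha(q_\lambda). \tag{4.1}$$
Indeed, (4.1) holds on $F$ and on $V$, hence on $Q$. Consequently $\alpha(A)=A$ and $\alpha(P_i)=P_{i^+}$.

Now take for $F$ any infinite extension field of $k$, with $\alpha$ acting trivially on $F$. Proposition 4.1 proves Theorem A. ∎

## 5. Finite generation

Let $k$ be countable of characteristic $p>0$. We construct one derivation whose values on the $y_m$ include a translate of every element of $A$. We then show that this derivation and its translates can be adjoined to $A$ without leaving the setting of Proposition 2.1.

### 5.1. The coefficient field

Choose a countable $\mathbb F_p[\alpha^{\pm1}]$-module $U$ into which every countable module embeds. Such a module exists. This countable principal ideal domain has countably many indecomposable injective modules, each of them countable, and we take the direct sum of countably many copies of each.

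Let $F$ be the fraction field of $\operatorname{Sym}_k(k\otimes_{\mathbb F_p}U)$. It is countably infinite, and any $\mathbb F_p$-basis of $U$ is an algebraically independent generating set over $k$. The action on $U$ gives a $k$-automorphism $\alpha$ of $F$.

Use this pair $(F,\alpha)$ in §§3–4. The resulting rings $Q$, $E$ and $A$ are countable.

### 5.2. Admissible derivations

Let $\partial$ be an $F$-derivation of $Q$. By Lemmas 3.1 and 3.2, there is a unique $F(t)$-derivation $\partial^E$ of $E$ with $\partial^E(w_\lambda(v))=(\partial v)_\lambda$ for all $v\in V$ and all $\lambda$. Then
$$\partial^E(q_\lambda)=(\partial q)_\lambda\qquad(q\in Q), \tag{5.1}$$
because the two sides define derivations $Q\to\widehat\Lambda(E)$ that agree on $V$. By uniqueness, the map $\partial\mapsto\partial^E$ respects sums, brackets and $p$-th powers. By (4.1), it also respects conjugation by $\alpha$.

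Call $\partial$ *admissible* if $\partial y_m\in A$ for all $m$, and
$$\partial X_\tau(a)=X_\tau(\partial^Ea)\qquad\text{for all }\tau=(I,N)\text{ and }a\in E^I. \tag{5.2}$$

For $S\subseteq\mathbb Z$, repeat the construction of §3 with $Y$ replaced by the span of the $y_m$ with $m\in S$. This gives subobjects $V_r^S$, $Q^S$, $\Delta^S$ and $E^S=\Delta^S(t)$. They have three properties:

- every element of $Q$ lies in $Q^S$ for some finite $S$, by Lemma 3.1(1) and induction on $r$;
- $\alpha(Q^S)=Q^{S+1}$;
- the coordinates of elements of $Q^S$ lie in $E^S$, by Proposition 3.3 for the smaller construction.

**Lemma 5.1.**

1. *For any family $(c_m)_{m\in\mathbb Z}$ in $A$, there is an admissible $\partial$ with $\partial y_m=c_m$.*
2. *If $\partial$ is admissible, then $\partial^E(O)\subseteq O$ and $\partial(A)\subseteq A$. Moreover*
$$\partial^Ez_\lambda(v)=z_\lambda(\partial v)\quad(v\in V_X),\qquad\partial^Ez_\lambda(y_m)=(\partial y_m)_\lambda. \tag{5.3}$$
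3. *The admissible derivations form a restricted Lie algebra over $\mathbb F_p$, stable under conjugation by $\alpha^{\pm1}$.*
4. *An admissible derivation that kills $y_m$ for all $m\in S$ kills $Q^S$.*

*Proof.* (1) The values on $V_0$ are given. Suppose that $\partial:V_r\to Q$ has been defined. By Lemmas 3.1 and 3.2, the rule $w_\lambda(v)\mapsto(\partial v)_\lambda$ defines an $F(t)$-derivation $E(V_r)\to E$. Use it in (5.2) to define $\partial$ on $V_{r+1}$. By uniqueness, these definitions extend one another. Finally, extend $\partial$ from $V$ to $Q$.

(2) Formula (5.3) follows from the definition of $w_\lambda$ and from (5.1) and (5.2). It gives $\partial^E(W)\subseteq O$, so $\partial^E(\Delta)\subseteq O$ by Lemma 3.1(2). The quotient rule gives $\partial^E(O)\subseteq O$. Then (5.1) gives $\partial(A)\subseteq A$.

(3) Condition (5.2) is preserved by the listed operations. The condition $\partial y_m\in A$ is preserved because of (2).

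(4) If $\partial$ kills $V_r^S$, then $\partial^E$ kills $E(V_r^S)$ by (5.3). So $\partial$ kills $V^S_{r+1}$ by (5.2). Now use induction. ∎

### 5.3. A sparse derivation

Enumerate $A=\{b_1,b_2,\dots\}$. Inductively choose integers $h_j,q_j$ and nonempty finite intervals $S_j\subset\mathbb Z$ such that
$$c_j:=\alpha^{h_j}(b_j)\in Q^{S_j},\qquad q_j>\max S_j+j,\qquad\min S_{j+1}>q_j+j+1 .$$
Then $S_j$ has distance greater than $j$ from every $q_l$.

Let $\partial$ be the admissible derivation with
$$\partial y_{q_j}=c_j\quad(j\ge1),\qquad\partial y_l=0\quad\text{for all other }l .$$
Put $\partial_m=\alpha^m\partial\alpha^{-m}$. Thus $\partial_my_l=\alpha^m(c_j)$ if $l=q_j+m$, and $\partial_my_l=0$ if $l$ is not of this form. In particular,
$$\partial_my_l\in Q^{(-\infty,\,l)}\qquad\text{for all }m,l. \tag{5.4}$$

Let $\mathfrak n$ be the restricted Lie algebra over $\mathbb F_p$ generated by all the $\partial_m$. For $M\ge1$, let $\mathfrak g_M$ be the restricted subalgebra generated by those with $|m|\le M$.

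**Lemma 5.2.** *Each $\mathfrak g=\mathfrak g_M$ is finite.*

*Proof.* Every element of $\mathfrak g$ is an $\mathbb F_p$-linear combination of nonempty products of the generators. So $\mathfrak g$ kills $y_l$ unless $l$ lies in
$$L=\{q_j+m: j\ge1,\ |m|\le M\}.$$
Put $\mathfrak g^l=\{\eta\in\mathfrak g:\eta y_r=0\text{ for all }r<l\}$. This is a restricted subalgebra, and it kills $Q^{(-\infty,l)}$. By (5.4), each generator normalizes $\mathfrak g^l$. So $\mathfrak g^l$ is a restricted ideal.

We show by induction that $\mathfrak g/\mathfrak g^l$ is finite. It is zero for $l\le\min L$. Suppose that it is finite for some $l$. The elements of $Q$ killed by $\mathfrak g^l$ form a module over the restricted enveloping algebra of $\mathfrak g/\mathfrak g^l$, which is a finite ring. By (5.4), this module contains the elements $\partial_my_l$ with $|m|\le M$. They generate a finite submodule, which contains $\mathfrak gy_l$. Evaluation at $y_l$ embeds $\mathfrak g^l/\mathfrak g^{l+1}$ in this submodule. This completes the induction.

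Let $l_0=q_{2M}+M+1$. For $l\ge l_0$ and $|m|\le M$, the element $\partial_my_l$ is zero or lies in $Q^{S_j+m}$ for some $j>2M$. The interval $S_j+m$ is disjoint from $L$, so $\mathfrak g$ kills this element. Thus products of two or more generators kill $y_l$ for all $l\geq l_0$.

Consequently, for $\eta\in\mathfrak g$, the family $(\eta y_l)_{l\ge l_0}$ is an $\mathbb F_p$-linear combination of the $2M+1$ families $(\partial_my_l)_{l\ge l_0}$. By Lemma 5.1(4), an element of $\mathfrak g^{l_0}$ is determined by this family. So $\mathfrak g^{l_0}$ is finite, and hence so is $\mathfrak g$. ∎

### 5.4. Adjoining the derivations

Conjugation makes $\mathfrak n$ a countable $\mathbb F_p[\alpha^{\pm1}]$-module. Choose a module embedding
$$\xi:\mathfrak n\hookrightarrow U\subset F .$$

The restricted Lie algebra $\mathfrak n$ acts by $F$-derivations on $A$ and $Q$. Through $\eta\mapsto\eta^E$, it also acts on $E$, on $O$, and on the quotient $\Delta=O/tO$. For any one of these rings $C$, let $C[\mathfrak n]$ be generated by $C$ and symbols $s_\eta$, additive in $\eta\in\mathfrak n$, subject to
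$$[s_\eta,c]=\eta(c),\qquad[s_\eta,s_\zeta]=s_{[\eta,\zeta]},\qquad s_\eta^p=s_{\eta^p}+\xi(\eta). \tag{5.5}$$

The first two relations define the smash product of $C$ with the ordinary enveloping algebra of $\mathfrak n$. In that ring the elements $s_\eta^p-s_{\eta^p}$ are central and additive in $\eta$. So, by the Poincaré–Birkhoff–Witt theorem, $C[\mathfrak n]$ is a free left $C$-module on the ordered monomials in a basis of $\mathfrak n$ with all exponents less than $p$. The same holds for $C[\mathfrak g_M]$, and $C[\mathfrak n]=\bigcup_MC[\mathfrak g_M]$.

**Lemma 5.3.** *$\Delta[\mathfrak n]$ is a division ring.*

*Proof.* Fix $\mathfrak g=\mathfrak g_M$. Since $\Delta[\mathfrak g]$ is finite-dimensional over $\Delta$, it suffices to show that it is a domain. We use leading terms. The action of $\mathfrak g$ may itself involve the scalars $\xi(\eta)$, so the degree function must be chosen with care.

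*Step 1: degree functions.* Let $\eta_1,\dots,\eta_d$ be a basis of $\mathfrak g$. Put $s_i=s_{\eta_i}$ and $\xi_i=\xi(\eta_i)$. Extending the $\xi_i$ to a basis of $U$ expresses $F$ as a purely transcendental extension $F_0(\xi_1,\dots,\xi_d)$ of an infinite field $F_0$. Choose $\mathbb Q$-linearly independent real numbers $\omega_1,\dots,\omega_d\in(1,2)$.

For any $F$-basis $Z$ of $W$, Lemma 3.1(4) gives
$$\Delta=\Delta_Z(\xi_1,\dots,\xi_d),\qquad\text{where }\Delta_Z=\mathbb D_{F_0}(F_0Z).$$
Give $\xi_i$ degree $\omega_i$, and give the nonzero elements of $\Delta_Z$ degree $0$. Taking the top degree of a polynomial and extending to fractions defines a function $\deg_Z$ on $\Delta$, with $\deg_Z0=-\infty$. Its other values lie in $\Gamma=\bigoplus\mathbb Z\omega_i$, and
$$\deg_Z(ab)=\deg_Za+\deg_Zb,\qquad\deg_Z(a+b)\le\max(\deg_Za,\deg_Zb).$$
For $Z'\subseteq Z$, its restriction to $\mathbb D_F(FZ')$ depends only on $Z'$. In particular, the valuation ring $F_{\le0}$ of scalars of degree at most $0$ does not depend on $Z$.

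*Step 2: there is a basis $Z$ with $\deg_Z\partial_m(z)\le0$ for all $z\in Z$ and $|m|\le M$.*

First consider $W_X=\bigoplus_\lambda z_\lambda(V_X)$. By (5.3), $\mathfrak g$ acts linearly on it. The restricted enveloping algebra of $\mathfrak g$ is a finite ring. So $W_X$ is the union of a chain $0=W_0\subseteq W_1\subseteq\cdots$ of finite-dimensional stable $F$-subspaces.

Each $W_{r+1}/W_r$ has a basis whose $F_{\le0}$-span is stable. To find one, apply the finite enveloping algebra to any basis and take the $F_{\le0}$-span of the result. This span is finitely generated and torsion-free over a valuation ring, hence free.

Suppose that a basis of $W_r$ with stable $F_{\le0}$-span has been chosen. Lift such a basis of $W_{r+1}/W_r$, and multiply all the lifts by a common factor $\xi_1^{-N}$. For large $N$, the $W_r$-components of their images under the $\partial_m$ have coefficients in $F_{\le0}$. By induction we obtain a basis of $W_X$ with stable $F_{\le0}$-span.

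It remains to add suitable multiples of the $z_\lambda(y_l)$. Those with $l<q_1-M$ are killed by $\mathfrak g$, and we add them unchanged. Then proceed by induction on $l$. By (5.3) and (5.4), the images of $z_\lambda(y_l)$ under the $\partial_m$, acting on $\Delta=O/tO$, lie in $\Delta^{(-\infty,l)}$. So their degrees are determined by the basis elements already chosen. Add $\xi_1^{-N}z_\lambda(y_l)$, where $N=N(\lambda,l)$ is large enough that its $2M+1$ images have degree at most $0$. This completes Step 2.

*Step 3: leading terms.* Write $\deg=\deg_Z$. By Lemma 3.1(2), each generator $\partial_m$ maps $\Delta_Z$ into the subring of elements of degree at most $0$. It also kills the $\xi_i$. So it does not increase the degree of polynomials, nor, by the quotient rule, that of fractions. Hence
$$\deg\eta(c)\le\deg c\qquad(\eta\in\mathfrak g,\ c\in\Delta).$$

Give $s_i$ degree $\omega_i/p$. Consider the three straightening rules
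$$s_ic=cs_i+\eta_i(c),\qquad s_js_i=s_is_j+s_{[\eta_j,\eta_i]},\qquad s_i^p=\xi_i+s_{\eta_i^p}.$$
In each rule, the first term on the right has the same degree as the left side, and the last term has strictly smaller degree. For the second and third rules, this holds because the last term is an $\mathbb F_p$-combination of the $s_l$, while $\omega_l<\omega_i+\omega_j$ and $\omega_l/p<\omega_i$.

A nonzero element of $\Delta[\mathfrak g]$ has a unique expression $\sum c_as^a$ with $a\in\{0,\dots,p-1\}^d$. The degrees of its nonzero terms are distinct modulo $\Gamma$, so it has a unique leading term. Write $a+b=pu+r$ with $0\le r_i<p$. The straightening rules give
$$(cs^a)(c's^b)=cc'\xi^us^r+\text{terms of smaller degree}.$$
So the product of two nonzero elements has a nonzero leading term. ∎

Write $A',Q',O',E'$ for $A[\mathfrak n],Q[\mathfrak n],O[\mathfrak n],E[\mathfrak n]$.

**Lemma 5.4.** *$O'$ is a discrete valuation algebra with $O'[t^{-1}]=E'$. The ring $Q'$ is a dense division subalgebra of the corresponding ring $\mathbb A'$, and $Q'\cap\widehat\Lambda(O')=A'$.*

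*Proof.* The element $t$ is central in $O'$. Since $O'$ is free over $O$, it is regular and $\bigcap_Nt^NO'=0$. The quotient $O'/tO'=\Delta[\mathfrak n]$ is a division ring, so $O'$ is a domain.

Let $u\in O'\setminus tO'$, say $u\in O[\mathfrak g_M]$. Right multiplication by $u$ is an endomorphism of this free $O$-module of finite rank. It is bijective modulo $t$, hence bijective. So $u$ is a unit, and $O'$ is a discrete valuation algebra. Clearly $O'[t^{-1}]=E'$.

By (5.1), any one of the embeddings $q\mapsto q_{e_i}$ extends to an embedding $Q'\to E'$. So $Q'$ is a domain. It is a union of subrings that are finite-dimensional over $Q$, and is therefore a division ring.

Again by (5.1), sending $s_\eta$ to $\sum_ie_i\otimes s_\eta$ extends the inclusion $Q\subseteq\mathbb A$ to a homomorphism $Q'\to\mathbb A'$. On ordered monomials it is given by
$$\Bigl(\sum_aq_as^a\Bigr)_\lambda=\sum_a(q_a)_\lambda\,s^a. \tag{5.6}$$
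This formula shows that $Q'\cap\widehat\Lambda(O')=A'$. It also gives (D) for $Q'$: apply (D) for $Q$ separately to each of the finitely many monomials occurring in the prescribed values. ∎

### 5.5. Proof of Theorem B

By Lemma 5.4, Proposition 2.1 applies to $A'$. By (5.6), the ideals in part (3) of that proposition are $P_i'=P_iA'$.

Since $\xi$ commutes with $\alpha$, the rule $\alpha(s_\eta)=s_{\alpha\eta\alpha^{-1}}$ respects (5.5). It extends $\alpha$ to an automorphism of $A'$ with $\alpha(P'_i)=P'_{i^+}$. By Proposition 4.1, the $k$-algebra
$$B=A'[x^{\pm1};\alpha]$$
has all the properties in Theorem A.

Let $B_0$ be the subring generated by the four elements
$$x,\qquad x^{-1},\qquad y_0,\qquad s_\partial .$$
It contains $y_m=x^my_0x^{-m}$ and $s_{\partial_m}=x^ms_\partial x^{-m}$ for all $m$. It therefore contains
$$x^{-h_j}\,[s_\partial,y_{q_j}]\,x^{h_j}=\alpha^{-h_j}(c_j)=b_j\qquad\text{for every }j .$$
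So $B_0\supseteq A\supseteq F$. By (5.5), the set $\{\eta\in\mathfrak n:s_\eta\in B_0\}$ is a restricted Lie subalgebra. It contains every $\partial_m$, so it equals $\mathfrak n$. Hence $B_0=B$. ∎
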